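\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ra}{\mathrm{ra}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
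\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\iEnd}{\underline{\End}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}

\title[Lagrangian algebras and their maximal ideals]
{Lagrangian Algebras and Their Maximal Ideals in Finite Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yadav and Shimizu proved that the adjoint algebra matches the indecomposable
exact module categories of a finite tensor category with the Lagrangian
algebras in its Drinfeld center, and determined when this algebra is
Frobenius or symmetric Frobenius. We give an elementary proof of their
theorem. A maximum principle for Frobenius--Perron dimension shows in a few
lines that simple algebras are exact. Wedderburn's theorem then identifies
the simple objects of a module category with the maximal ideals of its
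adjoint algebra. The bijection follows, on objects and on morphisms. We
also shorten the proof that the center is fully faithful on the
Brauer--Picard groupoid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Drinfeld center $\Z(\C)$ of a finite tensor category $\C$ acts on every
$\C$-module category by module endofunctors. For an indecomposable exact
module category $\M$, this action singles out a commutative algebra
$\bbA_{\M}\in\Z(\C)$, known as the adjoint algebra or full center
\cite{Dav,ShEnd}. For fusion categories in characteristic zero, Davydov,
M\"uger, Nikshych and Ostrik proved that $\bbA_{\M}$ determines $\M$, and
that the algebras obtained are the Lagrangian ones
\cite[Proposition~4.8]{DMNO}. Yadav and Shimizu \cite{YS} recently extended
this to all finite tensor categories over an algebraically closed field.

Their proof is assembled from several substantial results. Surjectivity
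comes from an embedding theorem of Ostrik and Utiralova
\cite[Theorem~5.13]{OU}. That theorem depends on the exactness of simple
algebras, a conjecture of Etingof and Ostrik settled by Coulembier,
Stroi\'nski and Zorman \cite[Theorem~7.1]{CSZ}. Injectivity comes from the
description, due to Walton and Yadav, of the whole category of
$\bbA_{\M}$-modules in $\C$ \cite[Proposition~4.12]{WY}. That $\bbA_{\M}$ is
Lagrangian is taken from \cite[\S6.2.2]{SY}.

\smallskip
\noindent\textbf{Question.} \emph{Can the classification be derived from the
elementary theory of exact module categories alone?}
\smallskip

We show that it can. None of the results just listed is assumed below.

\subsection{The classification theorem}
We prove the main theorem of \cite{YS} in its full generality.

\begin{introthm}[{\cite[Theorem~1]{YS}}]\label{thm:main}
Let $\C$ be a finite tensor category over an algebraically closed field, and
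let $\M$ range over the indecomposable exact $\C$-module categories.
\begin{enumerate}
\item Each $\bbA_{\M}$ is Lagrangian, and every Lagrangian algebra in
  $\Z(\C)$ is isomorphic to $\bbA_{\M}$ for an $\M$ that is unique up to
  equivalence.
\item $\bbA_{\M}$ is Frobenius exactly when $\M$ is unimodular.
\item Suppose that $\C$ is pivotal, and give $\Z(\C)$ the induced pivotal
  structure. Then $\bbA_{\M}$ is symmetric Frobenius exactly when $\M$ is
  both pivotal and unimodular.
\end{enumerate}
\end{introthm}

Part~(a) is proved in \S\ref{ssec:classification}. From the theory of module
categories it uses only the two textbook facts (F1) and (F2) of
\S\ref{ssec:ihom}. Part~(b), which goes back to \cite{ShUni} and
\cite[Theorem~A]{Ya}, is Proposition~\ref{prop:unimodular}. Part~(c), whose
`if' direction is due to \cite[Theorem~C]{Ya} and
\cite[Corollary~6.15]{JY}, follows from Proposition~\ref{prop:pivotal}. We
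prove these two parts directly as well, from standard properties of Nakayama
and relative Serre functors.

\subsection{Morphisms and the Brauer--Picard groupoid}
The same method controls morphisms.

\begin{introthm}[{\cite[Lemma~4.13 and Theorem~5.1]{YS}}]\label{thm:second}
Let $\C$ and $\D$ be finite tensor categories.
\begin{enumerate}
\item For indecomposable exact $\C$-module categories $\M$ and $\N$, algebra
  morphisms $\bbA_{\M}\to\bbA_{\N}$ correspond bijectively to isomorphism
  classes of module equivalences $\M\to\N$.
\item Taking centers is an equivalence from the groupoid of invertible
  $\C$-$\D$-bimodule categories to that of braided equivalences
  $\Z(\C)\to\Z(\D)$.
\end{enumerate}
\end{introthm}

These are Proposition~\ref{prop:morphisms} and Theorem~\ref{thm:BrPic}, and
they are not needed for Theorem~\ref{thm:main}. For fusion categories, (b)
is \cite[Theorem~1.1]{ENO}; see also \cite[\S4]{DN}. The proofs in \cite{YS}
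use the automorphism group of the adjoint algebra, the Rosenberg--Zelinsky
sequence (both from \cite{ShPiv}), and the classification of monoidal
automorphisms of $\id_{\Z(\C)}$. We need none of the three.

\subsection{The method}
There are two steps. The first concerns a simple algebra $B$ in $\C$ and a
$B$-module $M$. Write $d$ for Frobenius--Perron dimension. The ratio
$d(\iHom(M,N))/d(N)$ attains its maximum at a simple module $N$. The set
where it does so is stable under the action of $\C$ and under nonzero
subquotients, so the ratio is constant. Hence $B$ is exact
(Proposition~\ref{prop:exact}), and the same constant later gives
$d(\bbA_{\M})$.

Proving projectivity by a Perron--Frobenius count is an idea of Kildetoft,
Mackaay, Mazorchuk and Zimmermann \cite[Theorem~11]{KMMZ}, on which
\cite{CSZ} builds. Coulembier and Heng use a count of this kind, and note
that it can be made with dimensions of underlying objects
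\cite[Lemma~3.11 and Remark~3.13]{CH}. Our variant reaches all modules
through subquotients. It therefore avoids the minimal presentations of
\cite{CSZ} and the correspondence established there between ideals of $B$
and ideals in the category of projective modules.

For the second step, write $\M=\Lambda\text{-mod}$. Shimizu showed that
$\bbA_{\M}$ is the image of the bimodule $\Lambda$ under an exact functor,
and used this to construct quotient algebras of $\bbA_{\M}$
\cite[\S\S3--4]{ShEnd}. We reprove the small part of this that we need. We
then observe that, as for $\Lambda$ itself, the maximal ideals of
$\bbA_{\M}$ in $\C$ are the annihilators of the simple objects of $\M$
(Proposition~\ref{prop:ideals}). This one fact gives the simplicity of
$\bbA_{\M}$, the injectivity in Theorem~\ref{thm:main}(a), and
Theorem~\ref{thm:second}(a).

The inverse bijection takes modules over a simple quotient. This idea and
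the final comparison of dimensions are due to \cite{OU,YS}. In
\cite[Remark~4.6]{YS} the description of the inverse is a consequence of the
theorem, whereas here it is the proof.

\subsection{Organization}
Conventions and standard facts are in \S\ref{sec:prelim}, and the maximum
principle is in \S\ref{sec:modules}. We prove Theorems~\ref{thm:main}
and~\ref{thm:second}(a) in \S\ref{sec:lagrangian}, and
Theorem~\ref{thm:second}(b) in \S\ref{sec:BrPic}.

\section{Preliminaries}\label{sec:prelim}
We work over an algebraically closed field $\kk$ of any characteristic, with
the terminology of \cite{EGNO}. Module categories are finite, module
functors are linear and right exact, and associativity constraints are
suppressed.

\subsection{Centers and Lagrangian algebras}
Fix a finite tensor category $\C$, with simple objects $X_i$ and projective
covers $Q_i$. The left dual $X^*$ has evaluation
$\ev_X:X^*\otimes X\to\unit$, and ${}^*X$ is the right dual. The
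Frobenius--Perron dimension $d$ is additive on exact sequences,
multiplicative, invariant under duals, and positive on nonzero objects. Put
$d(\C)=\sum_i d(X_i)d(Q_i)$.

An object $V$ of $\Z(\C)$ has a half-braiding
$\sigma_X:V\otimes X\to X\otimes V$. We write $V$ also for the underlying
object of $\C$, which has the same dimension. Ideals are two-sided, and a
nonzero algebra is \emph{simple} if its only proper ideal is $0$. For an
algebra in $\Z(\C)$, ideals in $\Z(\C)$ must be distinguished from ideals in
$\C$. We write $\C_B$ for the category of right modules over an algebra $B$.

\begin{definition}
A \emph{Lagrangian algebra} is a commutative algebra $L$ in $\Z(\C)$ that is
simple in $\Z(\C)$ and satisfies $d(L)=d(\C)$.
\end{definition}

\subsection{Internal Homs}\label{ssec:ihom}
The internal Hom of a left $\C$-module category $\M$ is defined by
$\Hom_{\C}(X,\iHom(M,N))\cong\Hom_{\M}(X\tr M,N)$, and
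$\iEnd(M)=\iHom(M,M)$ is an algebra. One calls $\M$ \emph{exact} if
$Q\tr M$ is projective for all $M$ and all projective $Q$. Equivalently,
every $\iHom(M,-)$ is exact. We use the following facts; see
\cite[\S3]{EO} or \cite[\S\S7.6, 7.9, 7.10]{EGNO}.
\begin{itemize}
\item[(F1)] $\iHom(M,-)$ is left exact, and
  $\iHom(M,X\tr N)\cong X\otimes\iHom(M,N)$.
\item[(F2)] Let $\M$ be indecomposable exact and $0\ne S\in\M$. Then every
  object of $\M$ is a quotient of some $X\tr S$, and
  $\iHom(S,-):\M\to\C_{\iEnd(S)}$ is a module equivalence.
\end{itemize}

\subsection{Adjoint algebras}\label{ssec:def}
Let $\M$ be indecomposable exact. Its module endofunctors, under reversed
composition, form a finite tensor category $\C^*_{\M}$. The functor
\[
  \Psi_{\M}:\Z(\C)\to\C^*_{\M},\qquad V\mapsto V\tr(-),
\]
is Schauenburg's equivalence $\Z(\C)\simeq\Z(\C^*_{\M})$ followed by the
forgetful functor \cite{Sch}, \cite[\S3]{ShEnd}. The \emph{adjoint algebra}
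is $\bbA_{\M}=\Psi_{\M}^{\ra}(\id_{\M})$, where $\ra$ denotes the right
adjoint.

We unwind this definition. For $(V,\sigma)\in\Z(\C)$, call a natural
transformation $\lambda_M:V\tr M\to M$ \emph{central} if it is a morphism of
module functors, that is,
\begin{equation}\label{eq:central}
  \lambda_{X\tr M}=(\id_X\tr\lambda_M)\circ(\sigma_X\tr\id_M).
\end{equation}
Then $\bbA_{\M}$ carries a universal central transformation $\varepsilon$.
Each central $\lambda$ equals $\varepsilon\circ(f\tr\id)$ for a unique
$f:V\to\bbA_{\M}$ in $\Z(\C)$. The multiplication $m$ and the unit of
$\bbA_{\M}$ correspond to $\varepsilon\circ(\id\tr\varepsilon)$ and to the
identity. Thus $f$ is an algebra morphism whenever $V$ is an algebra and
$\lambda$ is an action. (The reversed composition on $\C^*_{\M}$ changes $m$
by a braiding. This has no effect, since $m$ is commutative by
Lemma~\ref{lem:underlying}.)

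\section{Module categories}\label{sec:modules}
This section reproves the exactness of simple algebras
\cite[Theorem~7.1]{CSZ}, together with a dimension formula. The dimension of
a module means that of its underlying object in $\C$.

\begin{proposition}\label{prop:exact}
Let $B$ be a simple algebra in $\C$. Then $\C_B$ is indecomposable exact,
and for each $M\in\C_B$ there is a number $c(M)$ with
$d(\iHom(M,N))=c(M)\,d(N)$ for all $N\in\C_B$.
\end{proposition}
\begin{proof}
Let $S$ be a nonzero $B$-module. The action $S\otimes B\to S$ transposes to
a morphism of right modules $B\to{}^*S\otimes S$. Its kernel is the
annihilator of $S$, a proper ideal, and so is zero. Any module $N$ is a
quotient of $N\otimes B\subset N\otimes{}^*S\otimes S$. Hence
\begin{equation}\label{eq:generate}
  \text{every $B$-module is a subquotient of $X\otimes S$ for some $X\in\C$.}
\end{equation}
In particular, $\C_B$ is indecomposable.

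Fix $M$. Among the finitely many simple modules, choose $S$ maximizing
$d(\iHom(M,S))/d(S)$, and let $c(M)$ be the maximum. Put
$\delta(N)=c(M)\,d(N)-d(\iHom(M,N))$. By (F1),
\[
  \delta(X\otimes N)=d(X)\,\delta(N),\qquad
  \delta(N)\ge\delta(N')+\delta(N/N')\quad(N'\subset N).
\]
As $\delta\ge0$ on simple modules, the inequality gives $\delta\ge0$
everywhere. It then shows that the vanishing of $\delta$ passes to
subquotients. Since $\delta(X\otimes S)=0$ for all $X$,
\eqref{eq:generate} gives $\delta=0$.

Thus $d(\iHom(M,-))$ is additive on exact sequences. The cokernel of
$\iHom(M,N)\to\iHom(M,N/N')$ therefore has dimension zero, and $\iHom(M,-)$
is exact.
\end{proof}

\begin{corollary}\label{cor:dimension}
Let $\M$ be indecomposable exact, with simple objects $S_j$ and projective
covers $P_j$. Then each $\iEnd(S_j)$ is simple as a right module over
itself, hence as an algebra, and
\[
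  \sum\nolimits_j d(\iHom(S_j,P_j))=d(\C).
\]
\end{corollary}
\begin{proof}
The equivalence $\iHom(S_j,-)$ of (F2) sends $S_j$ to the regular module.
This proves the first claim, and lets us assume $\M=\C_B$ with $B$ simple.
The projective module $Q_i\otimes M$ has $P_j$ as a summand with
multiplicity $\dim\Hom(Q_i\otimes M,S_j)=[\iHom(M,S_j):X_i]$. So
\[
  d(\C)\,d(M)=\sum_i d(X_i)\,d(Q_i\otimes M)
  =\sum_j d(\iHom(M,S_j))\,d(P_j)=c(M)\,\Delta,
\]
where $\Delta=\sum_j d(S_j)d(P_j)$. Hence $c(S_j)=d(\C)d(S_j)/\Delta$, and
$\sum_j c(S_j)d(P_j)=d(\C)$.
\end{proof}

\section{Lagrangian algebras}\label{sec:lagrangian}
In this section $\M$ and $\N$ are indecomposable exact $\C$-module
categories. We find the maximal ideals of $\bbA_{\M}$ in
\S\ref{ssec:adjoint} and deduce the classification in
\S\ref{ssec:classification}. Frobenius structures are treated in
\S\ref{ssec:Frobenius}, and morphisms in \S\ref{ssec:groupoid}.

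\subsection{Maximal ideals of the adjoint algebra}\label{ssec:adjoint}
Write $\M=\Lambda\text{-mod}$ for a finite-dimensional algebra $\Lambda$, so
that right exact endofunctors of $\M$ are $\Lambda$-bimodules. Let $\rho(X)$
be the bimodule corresponding to $X\tr(-)$. The functor $\rho$ is right
exact, so it has a right adjoint $R$ from bimodules to $\C$. The next two
lemmas are contained in \cite[\S3]{ShEnd}; we include short proofs.

\begin{lemma}\label{lem:underlying}
The underlying object of $\bbA_{\M}$ is $R(\Lambda)$, with counit
$\varepsilon$, and $\bbA_{\M}$ is commutative.
\end{lemma}
\begin{proof}
Put $A=R(\Lambda)$, with counit $\varepsilon_M:A\tr M\to M$. The map
\begin{equation}\label{eq:universal}
  \Hom_{\C}(Y,X\otimes A)\to\Nat(Y\tr-,\,X\tr-),\qquad
  g\mapsto(\id_X\tr\varepsilon)\circ(g\tr\id),
\end{equation}
is bijective, by definition for $X=\unit$ and by duality in general. Let
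$\sigma_X:A\otimes X\to X\otimes A$ correspond to $\varepsilon_{X\tr-}$.
Then $\sigma$ is natural, $\sigma_{\unit}=\id$, and
$\sigma_{X\otimes Y}=(\id\otimes\sigma_Y)(\sigma_X\otimes\id)$ because both
sides correspond to $\varepsilon_{X\tr Y\tr-}$. In a rigid category such a
family is invertible, so $(A,\sigma)\in\Z(\C)$.

Let $(V,\tau)\in\Z(\C)$, let $f:V\to A$ be a morphism in $\C$, and put
$\lambda=\varepsilon\circ(f\tr\id)$. Under \eqref{eq:universal},
$\sigma_X(f\otimes\id)$ and $(\id\otimes f)\tau_X$ correspond to the two
sides of \eqref{eq:central}. So $f$ lies in $\Z(\C)$ if and only if
$\lambda$ is central, which is the universal property of $\bbA_{\M}$.
Finally, $m\sigma_A$ corresponds to $\varepsilon_M\varepsilon_{A\tr M}$.
This equals $\varepsilon_M(\id\tr\varepsilon_M)$ by naturality, so
$m\sigma_A=m$.
\end{proof}

\begin{lemma}\label{lem:R-exact}
The functor $R$ is exact.
\end{lemma}
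\begin{proof}
It suffices to show that $\rho(Q)$ is a projective bimodule for projective
$Q\in\C$. As $Q\tr(-)$ is exact, $\rho(Q)$ is projective as a right module.
So $-\otimes_{\Lambda}S$ turns a projective bimodule resolution of $\rho(Q)$
into a projective resolution of $Q\tr S$. Since $\M$ is exact, this gives
\[
  \Ext^1_{\Lambda\text{-}\Lambda}(\rho(Q),\Hom_{\kk}(S,T))
  \cong\Ext^1_{\Lambda}(Q\tr S,T)=0\qquad(S,T\in\M).
\]
Every simple bimodule has the form $\Hom_{\kk}(S,T)$, so $\rho(Q)$ is
projective.
\end{proof}

The action $\varepsilon_M$ corresponds to an algebra morphism
$\pi_M:\bbA_{\M}\to\iEnd(M)$ in $\C$. Denote its kernel by $\Ann(M)$. The
tensor-Hom adjunction gives
\begin{equation}\label{eq:R-Hom}
  R(\Hom_{\kk}(M,N))\cong\iHom(M,N),
\end{equation}
and $R$ sends the structure map $\Lambda\to\End_{\kk}(M)$ to $\pi_M$.

\begin{lemma}\label{lem:one-object}
Let $0\ne S\in\M$. A morphism $f:V\to\bbA_{\M}$ in $\Z(\C)$ with $\pi_Sf=0$
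is zero.
\end{lemma}
\begin{proof}
The central transformation attached to $f$ vanishes at $S$. By
\eqref{eq:central} it vanishes at each $X\tr S$, and hence at every object
by (F2) and naturality.
\end{proof}

\begin{proposition}\label{prop:ideals}
Put $A=\bbA_{\M}$.
\begin{enumerate}
\item The map $S\mapsto\Ann(S)$ is a bijection from isomorphism classes of
  simple objects of $\M$ to maximal ideals of $A$ in $\C$, and $\pi_S$
  induces $A/\Ann(S)\cong\iEnd(S)$.
\item $A$ is Lagrangian.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Wedderburn's theorem, $\Lambda\to\prod_j\End_{\kk}(S_j)$ is
surjective. Applying $R$ gives an epimorphism $A\to\prod_j\iEnd(S_j)$. The
factors are simple by Corollary~\ref{cor:dimension}, so the $\Ann(S_j)$ are
distinct maximal ideals with the stated quotients.

Let $0=M_0\subset\dots\subset M_n=\Lambda$ be a composition series in $\M$,
with factors $T_i$. By naturality of $\varepsilon$, the ideal $\Ann(T_i)$
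carries $M_i$ into $M_{i-1}$. So $\Ann(T_1)\cdots\Ann(T_n)$ acts by zero on
$\Lambda$, hence on all of $\M$, and it is zero by \eqref{eq:universal}. Let
$J$ be a maximal ideal. If $J$ contained no $\Ann(T_i)$, then each of these,
and so their product, would map onto the simple algebra $A/J$. Hence
$J=\Ann(T_i)$ for some $i$.

(b) By (a), a proper ideal of $A$ in $\Z(\C)$ lies in some $\Ann(S)$. It is
then zero by Lemma~\ref{lem:one-object}, so $A$ is simple in $\Z(\C)$. The
bimodules $\Lambda$ and $\bigoplus_j\Hom_{\kk}(S_j,P_j)$ have the same
composition factors, since $\Hom_{\kk}(S_j,S_i)$ occurs $[P_j:S_i]$ times in
each. Lemma~\ref{lem:R-exact}, \eqref{eq:R-Hom} and
Corollary~\ref{cor:dimension} now give
$d(A)=\sum_jd(\iHom(S_j,P_j))=d(\C)$.
\end{proof}

\subsection{The classification}\label{ssec:classification}
We recall how a commutative algebra $(L,\sigma,m)$ in $\Z(\C)$ acts on its
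own modules. For a right $L$-module $(W,r)$ in $\C$, put
\begin{equation}\label{eq:lambda}
  \lambda_W=r\circ\sigma_W:L\otimes W\to W.
\end{equation}
This is unital and natural in $W$, and it satisfies \eqref{eq:central} by
the half-braiding axiom. It is $L$-linear because $\sigma$ is natural and
$m\sigma_L=m$, and it is associative because $m$ lies in $\Z(\C)$:
\begin{align*}
  \lambda_W(\id\otimes r)
  &=r(\id\otimes m\sigma_L)(\sigma_W\otimes\id)=r(\lambda_W\otimes\id),\\
  \lambda_W(\id\otimes\lambda_W)
  &=r(\id\otimes m)(\sigma_W\otimes\id)(\id\otimes\sigma_W)
  =\lambda_W(m\otimes\id).
\end{align*}
So $\lambda$ is a central action of $L$ on $\C_L$. It restricts to
$\C_B\subset\C_L$ for every quotient algebra $B$ of $L$ in $\C$. Since
$\lambda_L=m$, naturality shows that $\lambda_B$ is left multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:ideals}(b), $\bbA_{\M}$ is Lagrangian. By its
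universal property, it depends only on the equivalence class of $\M$.

\emph{Surjectivity.} Let $L$ be Lagrangian, and let $B$ be its quotient by a
maximal ideal in $\C$. Then $\C_B$ is indecomposable exact by
Proposition~\ref{prop:exact}. The action \eqref{eq:lambda} gives an algebra
morphism $L\to\bbA_{\C_B}$ in $\Z(\C)$. It is a monomorphism since $L$ is
simple, and an isomorphism since both sides have dimension $d(\C)$.

\emph{Injectivity.} Let $B$ be any simple quotient of $\bbA_{\M}$ in $\C$.
Proposition~\ref{prop:ideals}(a) gives $B\cong\iEnd(S)$ for a simple
$S\in\M$, so $\M\simeq\C_B$ by (F2). Thus $\bbA_{\M}$ determines $\M$.
\end{proof}

\subsection{Frobenius structures}\label{ssec:Frobenius}
For an algebra $A$, the dual $A^*$ is a right $A$-module. Given a pivotal
structure $p$, it is an $A$-bimodule. The actions are
\[
  r=(\id\otimes\ev_A)(m^*\otimes\id),\qquad
  \ell=(\ev_{A^*}\otimes\id)(p_A\otimes m^*),
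\]
so that $\ev_A(r\otimes\id)=\ev_A(\id\otimes m)$. The algebra is
\emph{Frobenius} if $A\cong A^*$ as right modules, and \emph{symmetric
Frobenius} if $A\cong A^*$ as bimodules.

The Nakayama functor $\Nak$ of a finite abelian category is the right exact
functor with $\Hom(W,\Nak P)\cong\Hom(P,W)^*$, naturally in $W$ and in
projective $P$. A finite tensor category is unimodular if and only if
$\Nak(\unit)\cong\unit$ \cite[\S4.3]{FSS}, and $\Z(\C)$ is always unimodular
\cite[Propositions~8.6.3 and~8.10.10]{EGNO}. One calls $\M$
\emph{unimodular} if $\C^*_{\M}$ is. The computation of $\Nak$ in the next
proof is a special case of \cite{ShNak}.

\begin{proposition}\label{prop:unimodular}
The algebra $A=\bbA_{\M}$ is Frobenius in $\Z(\C)$ exactly when $\M$ is
unimodular.
\end{proposition}
\begin{proof}
The tensor functor $\Psi_{\M}$ is surjective, and so preserves projectives
\cite[Corollary~7.13.11 and Theorem~6.1.16]{EGNO}. It therefore makes
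$\C^*_{\M}$ an indecomposable exact $\Z(\C)$-module category, in which
$\iEnd(\unit)=A$. By (F2), $\C^*_{\M}\simeq\Z(\C)_A$ with $\unit\mapsto A$.
So $\M$ is unimodular if and only if the Nakayama functor $\Nak'$ of
$\Z(\C)_A$ fixes $A$.

For projective $P\in\Z(\C)$ and $W\in\Z(\C)_A$, the free and cofree module
adjunctions give
\[
  \Hom_A(P\otimes A,W)^*\cong\Hom(P,W)^*\cong\Hom(W,\Nak P)
  \cong\Hom_A(W,\Nak P\otimes A^*).
\]
Hence $\Nak'(V\otimes A)\cong\Nak V\otimes A^*$ naturally in projective $V$,
and by right exactness for all $V\in\Z(\C)$. Taking $V=\unit$ gives
$\Nak'(A)\cong A^*$.
\end{proof}

Now let $\C$ be pivotal. One calls $\M$ \emph{pivotal} if its relative Serre
functor, made into a module functor by $p$, is isomorphic to the identity.
For $\C_B$ this module functor is $-\otimes_BB^*$
\cite[Corollary~5.12]{ShQF}. Module endofunctors of $\C_B$ are the same as
$B$-bimodules \cite[Proposition~7.11.1]{EGNO}, so
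\begin{equation}\label{eq:pivotal}
  \text{$\C_B$ is pivotal if and only if $B$ is symmetric Frobenius in $\C$.}
\end{equation}
For $(A,\sigma)=\bbA_{\M}$, let $\theta$ be the twist, that is, the
automorphism of the object $A\in\Z(\C)$ defined by
$\ev_{A^*}(p_A\otimes\id)=\ev_A\,\sigma_{A^*}(\theta\otimes\id)$. The
following result and Proposition~\ref{prop:unimodular} complete the proof of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:pivotal}
The algebra $A$ is symmetric Frobenius in $\Z(\C)$ if and only if it is
Frobenius and $\theta=\id$. The module category $\M$ is pivotal if and only
if $\theta=\id$.
\end{proposition}
\begin{proof}
We compare $\ell$ with the action $\lambda$ of \eqref{eq:lambda} for $L=A$.
Put $\ell'=\ell(\theta^{-1}\otimes\id)
=(\ev_A\sigma_{A^*}\otimes\id)(\id\otimes m^*)$. As morphisms
$A\otimes A^*\otimes A\to\unit$,
\begin{align*}
  \ev_A(\ell'\otimes\id)&=\ev_A\,\sigma_{A^*}(\id\otimes r)
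  =\ev_A(r\otimes\id)\,\sigma_{A^*\otimes A}\\
  &=\ev_A(\id\otimes m\sigma_A)(\sigma_{A^*}\otimes\id)
  =\ev_A(\lambda_{A^*}\otimes\id).
\end{align*}
Hence $\ell=\lambda_{A^*}(\theta\otimes\id)$.

Let $\pi:A\to B$ be a quotient algebra in $\C$. Then $B^*$ is a subbimodule
of $A^*$. So $A$ acts on the left of $B^*$ by
$\lambda_{B^*}(\theta\otimes\id)$, and on the left of $B$ by $\lambda_B$. As
$\lambda$ is natural, an isomorphism $B\to B^*$ of right modules is left
linear if and only if $\lambda_B(\theta\otimes\id)=\lambda_B$, that is,
\begin{equation}\label{eq:test}
  \pi\theta=\pi.
\end{equation}
The case $B=A$ proves the first assertion.

For the second, take $B=A/J$ with $J$ maximal. By the proof of
Theorem~\ref{thm:main}(a), we may assume that $\M=\C_B$ and
$\varepsilon=\lambda$. Then $\Ann(B)=J$, and $B$ is a simple object of $\M$
by Proposition~\ref{prop:ideals}(a) and Corollary~\ref{cor:dimension}. If
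$\M$ is pivotal, then \eqref{eq:test} holds by \eqref{eq:pivotal}, and
Lemma~\ref{lem:one-object} gives $\theta=\id$.

Conversely, let $\theta=\id$. Then $\lambda_{B^*}$ is the left action on
$B^*$, which factors through $B$. A simple submodule of $B^*$ thus has
annihilator $J$, and is isomorphic to $B$ by
Proposition~\ref{prop:ideals}(a). Since $d(B^*)=d(B)$, we get $B\cong B^*$
as right modules. As \eqref{eq:test} holds, this is an isomorphism of
bimodules, and $\M$ is pivotal by \eqref{eq:pivotal}.
\end{proof}

\subsection{Morphisms of Lagrangian algebras}\label{ssec:groupoid}
A module equivalence $F:\M\to\N$ transports central transformations. So
there is a unique algebra isomorphism $\chi_F:\bbA_{\M}\to\bbA_{\N}$ along
which $F$ intertwines the universal actions. It depends only on the
isomorphism class of $F$, and it respects composition. If
$F_S:\iEnd(S)\to\iEnd(FS)$ is the isomorphism induced by $F$, then
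$\pi_{FS}\,\chi_F=F_S\,\pi_S$.

\begin{proposition}\label{prop:morphisms}
Each algebra morphism $f:\bbA_{\M}\to\bbA_{\N}$ in $\Z(\C)$ equals $\chi_F$
for exactly one isomorphism class of module equivalences $F$.
\end{proposition}
\begin{proof}
The two algebras are simple of equal dimension, so $f$ is invertible. Fix a
simple $S\in\M$. By Proposition~\ref{prop:ideals}(a),
$f(\Ann(S))=\Ann(T)$ for a simple $T\in\N$, and $f$ descends to
$\bar f:\iEnd(S)\cong\iEnd(T)$. Let $F$ be the resulting equivalence
$\M\simeq\C_{\iEnd(S)}\simeq\C_{\iEnd(T)}\simeq\N$. It has $FS=T$ and
$F_S=\bar f$. So $\pi_T\chi_F=\bar f\pi_S=\pi_Tf$, and $\chi_F=f$ by
Lemma~\ref{lem:one-object}.

For uniqueness, let $H$ be a module autoequivalence of $\M$ with
$\chi_H=\id$. Then $\Ann(HS)=\Ann(S)$, so we may identify $HS$ with $S$.
Since $\pi_S$ is an epimorphism, $H_S=\id$. Hence
$\iHom(S,-)\cong\iHom(S,H(-))$ as module functors to $\C_{\iEnd(S)}$, and
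$H\cong\id$ by (F2).
\end{proof}

\section{The Brauer--Picard groupoid}\label{sec:BrPic}
We deduce Theorem~\ref{thm:second}(b) from
Proposition~\ref{prop:morphisms}, after recalling the functor in question.

A $\C$-$\D$-bimodule category $\M$ is invertible if and only if it is
indecomposable exact over $\C$ and the right action $a:\D\to\C^*_{\M}$ is a
tensor equivalence \cite[Theorems~3.9, 3.11 and Proposition~4.9]{FGJS}.
Schauenburg's equivalence and $a^{-1}$ then give a braided equivalence
$\Phi_{\M}:\Z(\C)\to\Z(\D)$, with a monoidal isomorphism
\[
  \kappa^{\M}_V:V\tr(-)\cong(-)\tl\Phi_{\M}(V)
\]
of functors $\Z(\C)\to\C^*_{\M}$. A bimodule equivalence $F:\M\to\N$, taken
up to isomorphism, is sent to the unique monoidal isomorphism
$\Phi_F:\Phi_{\M}\cong\Phi_{\N}$ along which $F$ intertwines $\kappa^{\M}$
and $\kappa^{\N}$. The construction also respects relative Deligne products
\cite[\S5.1]{ENO}, \cite[\S5.1]{YS}. We neither use nor reprove that formal
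property.

\begin{theorem}\label{thm:BrPic}
The functor $\M\mapsto\Phi_{\M}$ is an equivalence of groupoids.
\end{theorem}
\begin{proof}
Let $T:\Z(\C)\to\Z(\D)$ be a braided equivalence, and let $G:\Z(\C)\to\D$ be
its composite with the forgetful functor. Put $L=G^{\ra}(\unit)$, with
counit $e:G(L)\to\unit$. The algebra $L\cong T^{-1}(\bbA_{\D})$ is
Lagrangian. We note two properties of $G$.
\begin{itemize}
\item[(i)] Every object of $\D$ is a quotient of some $G(V)$. This follows
  from (F2), as in the proof of Proposition~\ref{prop:unimodular}.
\item[(ii)] Every morphism $G(V)\to G(W)$ equals $(\id\otimes e)G(g)$ for
  some $g:V\to W\otimes L$. This follows by duality and adjunction.
\end{itemize}

\emph{Essential surjectivity.} Here we follow \cite[\S5.2]{YS}. Choose $\M$
with $\bbA_{\M}\cong L$. A surjective tensor functor $G$ that lifts to a
braided functor into the center of its target is identified, by a tensor
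equivalence, with the free module functor over $G^{\ra}(\unit)$
\cite[Proposition~6.6(c) and Corollary~6.7]{SY}. Applying this to $G$ and
$\Psi_{\M}$ gives a tensor equivalence $a:\D\to\C^*_{\M}$ with
$aG\cong\Psi_{\M}$. For the resulting bimodule category, $\Phi_{\M}\cong T$
as tensor functors to $\D$. By (i), compatibility with half-braidings may be
tested against the objects $G(W)$. There it holds by naturality and
monoidality, since both functors are braided.

\emph{Full faithfulness.} Let $u:\Phi_{\M}\cong\Phi_{\N}$ be a monoidal
isomorphism, and use it to identify both functors with $T$. The actions
$(\id\tl e)\kappa_L$ on $\M$ and $\N$ identify $L$ with $\bbA_{\M}$ and with
$\bbA_{\N}$. By Proposition~\ref{prop:morphisms}, they are intertwined by a
left module equivalence $F$, unique up to isomorphism. Any bimodule
equivalence inducing $u$ intertwines them too. So it remains to show that
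$F$ has exactly one right module constraint with $\Phi_F=u$.

This condition prescribes the constraint on the objects $G(V)$:
\[
  F(M\tl G(V))\cong F(V\tr M)\cong V\tr F(M)\cong F(M)\tl G(V).
\]
These are isomorphisms of left module functors, compatible with tensor
products in $V$. They are natural with respect to each $G(g)$, and with
respect to $e$ by the choice of $F$. By (ii), they are natural with respect
to all morphisms $G(V)\to G(W)$. By (i) and right exactness, they extend
uniquely to all of $\D$, and the bimodule functor axioms extend by
naturality.
\end{proof}

\end{document}
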